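\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\clos}{\operatorname{clos}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Weighted Riesz polarization]{A short proof of the asymptotics of weighted Riesz polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $s\ge d$, Borodachov, Hardin, Reznikov and Saff found the dominant term of the $N$-point weighted Riesz $s$-polarization constants for a class of $d$-dimensional compact sets, together with the limit distribution of asymptotically optimal configurations. We give a short proof of their theorem, including the case $s=d$, under a slightly weaker assumption on the set. The proof counts the points needed to raise the potential to a prescribed level. It uses no earlier result on energy or polarization. Beyond basic measure theory, it needs only Federer's theorem on Minkowski content.
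\end{abstract}

\maketitle

\section{Introduction}

In the best-covering problem, each point of a compact set $A\subset\R^p$ is served by the nearest point of a configuration. In the polarization problem, all points of the configuration contribute. By a \emph{configuration} we mean a finite multiset $\omega$; unions and cardinalities $\#\omega$ respect multiplicity. For $s>0$ and a weight $w\colon A\times A\to[0,\infty]$ that is positive on the diagonal, put
\[
K(y,x):=\frac{w(y,x)}{|y-x|^s},\qquad
P^w_s(B;\omega):=\inf_{y\in B}\sum_{x\in\omega}K(y,x),
\]
where $K(x,x)=\infty$. The sum is the \emph{potential} of $\omega$ at $y$, and
\[
\PP^w_s(A;N):=\sup\{P^w_s(A;\omega)\colon \omega\subset A,\ \#\omega=N\}
\]
is the \emph{$N$-th $(s,w)$-polarization (or Chebyshev) constant} of $A$. For $w\equiv1$ we write $P_s$ and $\PP_s$.

Constants of this kind go back to Ohtsuka \cite{O}. On a sufficiently regular $d$-dimensional set, and for $s\ge d$, Erd\'elyi and Saff \cite{ES} showed that $\PP_s(A;N)$ has the order of
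\[
\tau_{s,d}(N):=\begin{cases}N^{s/d},& s>d,\\ N\log N,& s=d.\end{cases}
\]
Borodachov and Bosuwan \cite{BB} obtained the exact asymptotics for $s=d$ on subsets of $C^1$ manifolds. The general weighted theorem for $s\ge d$ is due to Borodachov, Hardin, Reznikov and Saff \cite[Theorem 3.4]{BHRS}. For background, see \cite[Chapter 14]{book}.

Our aim is a short and self-contained proof of that theorem. We fix the level that the potential must reach and ask how many points this takes. Once $A$ is flattened, a periodic configuration handles most of it, and a greedy choice of points handles the rest.

Section~\ref{S:main} states the theorem, and Section~\ref{S:comp} relates the argument to earlier work. The proof occupies Sections~\ref{S:proofs}--\ref{S:distr}.

\section{Statement of main result}\label{S:main}

Let $d\le p$ be positive integers. We write $\LL_p$ for Lebesgue measure, $\HH_d$ for Hausdorff measure normalized to agree with $\LL_d$ on $\R^d$, and $\beta_k$ for the volume of the unit ball of $\R^k$, with $\beta_0:=1$. The open $r$-neighborhood of a set $B$ is denoted by $B(r)$. The \emph{upper Minkowski content} of a bounded set $B\subset\R^p$ is
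\[
\overline{\MM}_d(B):=\limsup_{r\to0^+}\frac{\LL_p(B(r))}{\beta_{p-d}\,r^{p-d}},
\]
and it is written $\MM_d(B)$ when the limit exists. The next two definitions are those of \cite{BHRS}.

\begin{defin}\label{D:bi}
For $A\subset\R^p$, the set $A_{\rm bi}$ consists of the points $z\in A$ with the following property. For every $L>1$ there is a map $\psi$ of a relatively open neighborhood of $z$ in $A$ onto an open subset of $\R^d$ such that
$L^{-1}|x-y|\le|\psi(x)-\psi(y)|\le L|x-y|$ for all $x,y$ in that neighborhood.
\end{defin}

\begin{defin}\label{D:cpd}
A function $w\colon A\times A\to[0,\infty]$ is a \emph{CPD-weight with parameter $d$} if it is
\begin{enumerate}[(i)]
\item continuous at $(x,x)$ for $\HH_d$-almost every $x\in A$;
\item bounded below by a positive constant on a neighborhood of the diagonal;
\item bounded on each closed subset of $A\times A$ that misses the diagonal.
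\end{enumerate}
With such a weight we associate the measure
\[
\HH^{s,w}_d(B):=\int_{B\cap A}w(x,x)^{-d/s}\dd\HH_d(x).
\]
\end{defin}

A sequence of $N$-point configurations $\omega_N\subset A$ is called \emph{asymptotically $(s,w)$-optimal} if $P^w_s(A;\omega_N)/\PP^w_s(A;N)\to1$. Finally, let $\QQ:=[0,1]^d$ and
\begin{equation}\label{E:sigma}
\sigma_{d,d}:=\beta_d,\qquad
\sigma_{s,d}:=\sup_{\omega}\frac{P_s(\QQ;\omega)}{(\#\omega)^{s/d}}\quad(s>d),
\end{equation}
where $\omega$ runs over all nonempty configurations in $\R^d$.

\begin{theorem}\label{T:main}
Let $s\ge d$. Let $A\subset\R^p$ be a nonempty compact set with $\HH_d(A)=\MM_d(A)<\infty$ and $\HH_d(A\setminus A_{\rm bi})=0$, and let $w$ be a CPD-weight on $A\times A$ with parameter $d$. Then $0<\sigma_{s,d}<\infty$ and
\begin{equation}\label{E:limit}
\lim_{N\to\infty}\frac{\PP^w_s(A;N)}{\tau_{s,d}(N)}=\frac{\sigma_{s,d}}{[\HH^{s,w}_d(A)]^{s/d}},
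\end{equation}
the right-hand side being $\infty$ when $\HH^{s,w}_d(A)=0$. If $\HH^{s,w}_d(A)>0$, then every asymptotically $(s,w)$-optimal sequence satisfies
\begin{equation}\label{E:distr}
\frac1N\sum_{x\in\omega_N}\delta_x\stackrel{*}{\longrightarrow}\frac{\HH^{s,w}_d}{\HH^{s,w}_d(A)}\qquad\text{as }N\to\infty.
\end{equation}
\end{theorem}

This contains \cite[Theorem 3.4]{BHRS}, which makes the stronger assumption that the closure of $A\setminus A_{\rm bi}$ has $\HH_d$-measure zero. For $s>d$ the constant is defined there as $\lim_{N\to\infty}\PP_s(\QQ;N)/N^{s/d}$. The case $p=d$, $A=\QQ$, $w\equiv1$ of \eqref{E:limit} shows that this limit exists and equals \eqref{E:sigma}. The condition $\HH^{s,w}_d(A)>0$ is the same as $\HH_d(A)>0$ unless $w(x,x)=\infty$ almost everywhere, in which case the limit measure in \eqref{E:distr} is undefined.

\section{Comparison with earlier proofs}\label{S:comp}

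The proof in \cite{BHRS} imports three results: the asymptotics of weighted minimal energy \cite{HS,BHS}, the theorem of \cite{BB} for $s=d$, and the growth bound of \cite{ES}. It then establishes in turn the limit on the cube, a subadditivity lemma, a lower bound for Jordan measurable sets, a lower bound for $A$ by a Vitali covering, the limit distribution, and the upper bound. Hardin, Petrache and Saff \cite{HPS} and Anderson, Reznikov, Vlasiuk and White \cite{ARVW} later reached less regular sets, which we do not treat; the latter paper adapts the framework of \cite{HSV}. Their results for embedded sets concern $w\equiv1$ and $s>d$, and they start from the asymptotics in $\R^d$ proved in \cite{BHRS}.

None of these results is used below. The savings come from four observations.
\begin{enumerate}[(1)]
\item The number of points needed to reach a given level on a set is subadditive by its very definition.
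\item The energy asymptotics are needed only to dispose of a small remainder of $A$, where any constant will do. A greedy selection gives such a bound for all $s\ge d$, with no smoothness assumption (Lemma~\ref{L:greedy}).
\item When $\sigma_{s,d}$ is defined as a supremum, the limit on the cube needs no separate proof. Passing to complements gives the required bounds for arbitrary bounded open sets (Lemma~\ref{L:flat}). We therefore need no Vitali covering and no control of boundaries.
\item A dilation of each chart absorbs the weight (Lemma~\ref{L:charts}).
\end{enumerate}

Several ideas are borrowed. Counting at a fixed scale is the classical approach to covering and packing \cite{KT} (see also \cite{CS}), and the introduction of \cite{BHRS} mentions this reading of the polarization problem. Tiling by scaled copies of a configuration and neglecting distant points come from \cite{HS,BHRS}. Inequality \eqref{E:average} is a variant of the averaging in \cite{ES,BB}. Lemma~\ref{L:greedy} combines greedy points (see \cite{LS}) with a standard count of close pairs, in the spirit of the energy--polarization inequality \cite[Theorem 2.3]{ES}. Subtracting Minkowski contents to control a remainder is a device found in \cite{BHS,ARVW,CS}. For $s=d$, a single local inequality already yields both the upper bound and the limit distribution in \cite{BB}.

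\section{Proofs}\label{S:proofs}

In this section we fix notation and construct charts. Section~\ref{S:flat} treats the unweighted problem in $\R^d$, and Sections~\ref{S:above} and~\ref{S:distr} transfer its two halves to $A$. We quote two textbook facts.
\begin{itemize}
\item \emph{Federer's theorem} \cite[Theorem 3.2.39]{F}. If $F\subset\R^p$ is a Lipschitz image of a compact subset of $\R^d$, then $\MM_d(F)=\HH_d(F)$.
\item \emph{The portmanteau theorem} \cite[Theorem 2.1]{Bi}. Borel probability measures $\nu_N$ on $A$ converge weak-star to a probability measure $\nu$ if $\liminf_N\nu_N(V)\ge\nu(V)$ for every relatively open $V\subset A$.
\end{itemize}

From now on $A$, $w$ and $s$ are as in Theorem~\ref{T:main}. We abbreviate $\sigma:=\sigma_{s,d}$, $\tau:=\tau_{s,d}$, $\mu:=\HH^{s,w}_d$, and $|B|:=\LL_d(B)$ for $B\subset\R^d$. By Definition~\ref{D:cpd}(ii) and compactness, there are $a,r_0>0$ with
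\begin{equation}\label{E:a}
w(y,x)\ge a\qquad\text{whenever }|y-x|\le r_0.
\end{equation}
Thus the density of $\mu$ is bounded and almost everywhere continuous, so $\mu$ is a finite Borel measure.

Suppose that $I\subset\R^d$ is a Borel set, $\omega\subset\R^d$, and $P_s(I;\omega)\ge t>0$. The potential stays at least $t$ on $I$ if each of its terms is truncated at $t$. Integration over $I$ gives
\begin{equation}\label{E:average}
t\,|I|\le\sum_{x\in\omega}\int_I\min\{t,|y-x|^{-s}\}\dd y.
\end{equation}
For $s>d$, each integrand has integral $\frac{s\beta_d}{s-d}\,t^{1-d/s}$ over $\R^d$. Taking $I=\QQ$, we get $\sigma^{d/s}\le s\beta_d/(s-d)$. A one-point configuration shows that $\sigma>0$. Hence $0<\sigma<\infty$.

For $t>0$ we may now define $m(t)$ by $\sigma\tau(m(t))=t$. It will turn out to be the number of points per unit volume needed to reach the level $t$. We have $m(t)=(t/\sigma)^{d/s}$ if $s>d$, and $m(t)\sim t/(\beta_d\log t)$ if $s=d$. In both cases, for every $c>0$,
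\begin{equation}\label{E:m}
m(ct)\sim c^{d/s}m(t),\qquad t\to\infty.
\end{equation}

The following lemma converts $K$ into the unweighted kernel and $\mu$ into Lebesgue measure, away from a set of small measure.

\begin{lemma}\label{L:charts}
Let $V\subset A$ be relatively open, $\ep>0$, and $L:=1+\ep$. There are $\delta>0$ and finitely many compact sets $F_i\subset V$ with $\mu(V\setminus\bigcup_iF_i)<\ep$ such that the sets $O_i:=A\cap F_i(2\delta)$ are pairwise disjoint subsets of $V$. Moreover, each $O_i$ has a bi-Lipschitz map $\vf_i$ onto a bounded open subset of $\R^d$ satisfying
\begin{align}
L^{-s}K(y,x)&\le|\vf_i(y)-\vf_i(x)|^{-s}\le L^sK(y,x), && x,y\in O_i,\label{E:kernel}\\
L^{-d}\mu(B)&\le|\vf_i(B)|\le L^d\mu(B), && B\subset O_i\text{ Borel}.\label{E:measure}
\end{align}
\end{lemma}

\begin{proof}
For $\mu$-almost every $z\in V$ we have $z\in A_{\rm bi}$, and $w$ is finite and continuous at $(z,z)$. For such $z$, take $\psi$ from Definition~\ref{D:bi} with constant $\sqrt L$. Restrict it to a relatively open neighborhood $V_z\subset V$ of $z$ so small that $L^{-s/2}\le w/w(z,z)\le L^{s/2}$ on $V_z\times V_z$. The map $\vf:=w(z,z)^{-1/s}\psi$ sends relatively open sets to open sets, and
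\[
|\vf(y)-\vf(x)|^{-s}=w(z,z)\,|\psi(y)-\psi(x)|^{-s},\qquad
|\vf(B)|=w(z,z)^{-d/s}|\psi(B)|.
\]
Since $\psi$ changes distances by a factor of at most $L^{1/2}$, and hence $\HH_d$ by a factor of at most $L^{d/2}$, the map $\vf$ satisfies \eqref{E:kernel} and \eqref{E:measure} on $V_z$.

Countably many of the sets $V_z$, say $V_1,V_2,\dots$, cover $\mu$-almost all of $V$. By inner regularity there are finitely many compact sets $F_i\subset V_i\setminus\bigcup_{j<i}V_j$ with $\mu(V\setminus\bigcup_iF_i)<\ep$. They are disjoint, so for small $\delta$ the sets $O_i$ are disjoint and $O_i\subset V_i$. (If $\mu(V)=0$, take the empty family.)
\end{proof}

Whenever we apply this lemma, we also write $I_i:=A\cap F_i(\delta)$. This set is relatively open, and $F_i\subset I_i\subset\clos(I_i)\subset O_i$.

\section{The unweighted problem in $\R^d$}\label{S:flat}

\begin{lemma}\label{L:flat}
Let $O,I\subset\R^d$ be bounded open sets, and let $E\subset O$ be compact. As $t\to\infty$,
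\begin{enumerate}[\upshape(a)]
\item some configuration $\omega\subset O$ with $P_s(E;\omega)\ge t$ has at most $(|O|+o(1))\,m(t)$ points;
\item every configuration $\omega\subset\R^d$ with $P_s(I;\omega)\ge t$ has at least $(|I|-o(1))\,m(t)$ points, where $o(1)$ does not depend on $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\theta>1$. It suffices to show that $\theta|O|m(t)$ points are enough for large $t$. We use the grid of cubes $\ell(j+\QQ)$, $j\in\mathbb Z^d$. At most $|O|\ell^{-d}$ of them lie in $O$.

Let $s>d$. By \eqref{E:sigma}, there is a configuration $\omega_0$ with $\#\omega_0\le\theta m(t_0)$, where $t_0:=P_s(\QQ;\omega_0)>0$. Put $\ell:=(t_0/t)^{1/s}$. Then the copy $\ell(j+\omega_0)$ has potential at least $t$ on $\ell(j+\QQ)$. Let $\omega$ be the union of these copies over the cubes that meet $E$. For large $t$, all these cubes and copies lie in $O$, so
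\[
\#\omega\le|O|\,\ell^{-d}\,\theta m(t_0)=\theta|O|m(t).
\]

Let $s=d$. Define $\ell$ by $\ell^{-d}=\theta m(t)$, and let $\omega$ consist of the centers of the cubes that lie in $O$. Fix $\rho>0$ with $E(2\rho)\subset O$. For large $t$, these cubes cover the ball of radius $\rho$ about any $y\in E$. If $z$ lies in the cube with center $x$, then $|y-x|\le|y-z|+\ell\sqrt d$. Therefore
\[
P_d(E;\omega)\ge\ell^{-d}\int_{|u|<\rho}\frac{\mathrm{d}u}{(|u|+\ell\sqrt d\,)^d}
\sim\beta_d\,\ell^{-d}\log\ell^{-d}\sim\theta t,
\]
and so $P_d(E;\omega)\ge t$ for large $t$.

(b) Let $s=d$ and $t\ge1$. Splitting each integral in \eqref{E:average} at $|y-x|=1$ gives
\[
t\,|I|\le\#\omega\cdot\bigl(\beta_d(1+\log t)+|I|\bigr),
\]
which proves the claim.

Let $s>d$, and let $Q\supset I$ be a closed cube. By \eqref{E:sigma} and scaling, any configuration with potential at least $t$ on $Q$ has at least $|Q|m(t)$ points. Given $\eta>0$, choose a bounded open set $O'\supset Q\setminus I$ with $|O'|<|Q|-|I|+\eta$. By (a), for large $t$ we can reach the level $t$ on the compact set $Q\setminus I$ with at most $(|Q|-|I|+\eta)m(t)$ points. Together with $\omega$, these points reach the level $t$ on all of $Q$. Hence $\#\omega\ge(|I|-\eta)m(t)$.
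\end{proof}

\section{An estimate of the number of points from above}\label{S:above}

For $B\subset A$, define
\[
\NN(B;t):=\inf\{\#\omega\colon\omega\subset A,\ P^w_s(B;\omega)\ge t\}.
\]
Since $K\ge0$, taking the union of two configurations gives
\begin{equation}\label{E:subadd}
\NN(B\cup B';t)\le\NN(B;t)+\NN(B';t).
\end{equation}
We first prove a crude bound that holds for every subset of $A$.

\begin{lemma}\label{L:greedy}
There is a constant $C=C(s,d,p,a)$ such that, for every $R\subset A$,
\[
\limsup_{t\to\infty}\frac{\NN(R;t)}{m(t)}\le C\,\overline{\MM}_d(R).
\]
\end{lemma}

\begin{proof}
Let $\eta>\overline{\MM}_d(R)$ and $M:=(2\sqrt p)^p\beta_{p-d}\,\eta$. Partition $\R^p$ into half-open cubes of diameter $r/2$. Those that meet $R$ lie in $R(r)$, so by comparing volumes there are at most $Mr^{-d}$ of them when $r$ is small. Decreasing $r_0$ in \eqref{E:a}, we may assume this for all $r\le r_0$.

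Choose $x_1,x_2,\ldots\in R$ one after another, for as long as possible, subject to
\begin{equation}\label{E:greedy}
\sum_{i<j}K(x_j,x_i)<t\qquad\text{for each } j.
\end{equation}
If the process stops, the chosen points have potential at least $t$ on $R$. Put $\lambda:=m(4\sigma t/a)$, so that $\tau(\lambda)=4t/a$. We claim that for large $t$ the process stops with fewer than $n:=\lceil2M\lambda\rceil$ points.

Suppose that it produces $x_1,\dots,x_n$. Let $q(r)$ be the number of pairs $i<j\le n$ with $|x_i-x_j|\le r$. Counting only the pairs that share a cube and using the Cauchy--Schwarz inequality, we get
\[
q(r)\ge\frac12\Bigl(\frac{n^2}{Mr^{-d}}-n\Bigr)\ge\frac n2\,(2\lambda r^d-1)\ge\frac n2\,\lambda r^d,
\qquad\lambda^{-1/d}\le r\le r_0.
\]
By \eqref{E:a}, $K(y,x)\ge as\int_0^{r_0}\mathbf 1_{\{|y-x|\le r\}}\,r^{-s-1}\dd r$ for all $x,y\in A$. Summing \eqref{E:greedy} over $j\le n$ and dividing by $n$, we obtain
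\[
t>\frac{as}{n}\int_0^{r_0}\frac{q(r)}{r^{s+1}}\dd r
\ge\frac a2\,\Bigl[s\lambda\int_{\lambda^{-1/d}}^{r_0}r^{d-s-1}\dd r\Bigr].
\]
The bracket is asymptotic to $\frac{s}{s-d}\tau(\lambda)$ if $s>d$, and to $\tau(\lambda)$ if $s=d$. Thus $t>(2-o(1))t$, which is false for large $t$. This proves the claim. By \eqref{E:m},
\[
\NN(R;t)\le2M\lambda\sim2M(4\sigma/a)^{d/s}m(t),
\]
and it remains to let $\eta\downarrow\overline{\MM}_d(R)$.
\end{proof}

\begin{lemma}\label{L:above}
We have $\displaystyle\limsup_{t\to\infty}\NN(A;t)/m(t)\le\mu(A)$.
\end{lemma}

\begin{proof}
Replacing $w$ by the CPD-weight $\min\{w,k\}$ can only increase $\NN(A;t)$. It changes $\mu(A)$ by at most $k^{-d/s}\HH_d(A)$, which tends to $0$ as $k\to\infty$. We may therefore assume that $w\le k$ for some $k<\infty$.

Apply Lemma~\ref{L:charts} with $V=A$. Lemma~\ref{L:flat}(a) provides a configuration in $\vf_i(O_i)$ with unweighted potential at least $L^st$ on $\vf_i(\clos(I_i))$. By \eqref{E:kernel}, its preimage has weighted potential at least $t$ on $I_i$. Hence \eqref{E:m} and \eqref{E:measure} give
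\[
\NN(I_i;t)\le\bigl(|\vf_i(O_i)|+o(1)\bigr)\,m(L^st)\le\bigl(L^{2d}\mu(O_i)+o(1)\bigr)\,m(t).
\]

Let $R:=A\setminus\bigcup_iI_i$. For $r<\delta/2$, the sets $R(r),F_1(r),F_2(r),\dots$ are disjoint subsets of $A(r)$. Federer's theorem applies to each $F_i$, and $\MM_d(A)=\HH_d(A)$, so
\[
\overline{\MM}_d(R)\le\MM_d(A)-\sum_i\MM_d(F_i)=\HH_d\Bigl(A\setminus\bigcup_iF_i\Bigr)\le k^{d/s}\ep.
\]
The sets $O_i$ are disjoint, so \eqref{E:subadd} and Lemma~\ref{L:greedy} yield
\[
\limsup_{t\to\infty}\frac{\NN(A;t)}{m(t)}\le(1+\ep)^{2d}\mu(A)+Ck^{d/s}\ep.
\]
Now let $\ep\to0$.
\end{proof}

\section{An estimate from below and the limit distribution}\label{S:distr}

For $c>0$, put $t_N:=c\,\sigma\tau(N)$. Then $N=o(t_N)$, and $m(t_N)\sim c^{d/s}N$ by \eqref{E:m}.

\begin{lemma}\label{L:below}
Suppose that for infinitely many $N$ we are given an $N$-point configuration $\omega_N\subset A$ with $P^w_s(A;\omega_N)\ge t_N$. Then, along these $N$, every relatively open $V\subset A$ satisfies
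\[
\liminf_{N\to\infty}\frac{\#(\omega_N\cap V)}{N}\ge c^{d/s}\mu(V).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:charts} to $V$. If $y\in I_i$ and $x\in A\setminus O_i$, then $|y-x|\ge\delta$, and by Definition~\ref{D:cpd}(iii) the kernel $K$ is bounded on such pairs. So for large $N$,
\[
P^w_s(I_i;\omega_N\cap O_i)\ge t_N-O(N)\ge L^{-s}t_N.
\]
By \eqref{E:kernel}, the configuration $\vf_i(\omega_N\cap O_i)$ has unweighted potential at least $L^{-2s}t_N$ on the bounded open set $\vf_i(I_i)$. Lemma~\ref{L:flat}(b), \eqref{E:m} and \eqref{E:measure} give
\[
\#(\omega_N\cap O_i)\ge\bigl(|\vf_i(I_i)|-o(1)\bigr)\,m(L^{-2s}t_N)
\ge\bigl(L^{-3d}c^{d/s}\mu(F_i)-o(1)\bigr)N.
\]
The sets $O_i$ are disjoint subsets of $V$, and $\sum_i\mu(F_i)>\mu(V)-\ep$. Sum over $i$, let $N\to\infty$, and then let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $c^{d/s}\mu(A)<1$, then Lemma~\ref{L:above} gives $\NN(A;t_N)\le N$ for large $N$. Adding points does not lower the potential, so $\PP^w_s(A;N)\ge t_N$ for large $N$. If $c^{d/s}\mu(A)>1$, then $\PP^w_s(A;N)\le t_N$ for large $N$, since otherwise Lemma~\ref{L:below} with $V=A$ would give $1\ge c^{d/s}\mu(A)$. These two statements prove \eqref{E:limit}. When $\mu(A)=0$, the first one applies to every $c$ and the limit is infinite.

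Finally, let $\mu(A)>0$ and let $\{\omega_N\}$ be asymptotically $(s,w)$-optimal. By \eqref{E:limit}, the hypothesis of Lemma~\ref{L:below} holds for all large $N$ whenever $c^{d/s}<1/\mu(A)$. Letting $c^{d/s}\uparrow1/\mu(A)$, we obtain
\[
\liminf_{N\to\infty}\frac{\#(\omega_N\cap V)}{N}\ge\frac{\mu(V)}{\mu(A)}
\]
for every relatively open $V\subset A$. The portmanteau theorem now gives \eqref{E:distr}.
\end{proof}

\end{document}
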